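\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Exact long-time kinetics of the reaction $A+A\to\varnothing$ in a stirred fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reaction $A+A\to\varnothing$ in an incompressible flow is studied on a lattice with no expansion in the strength of the stirring. For $d\ge3$ and any stationary ergodic flow with finite mean fluxes, the number density is proved to be asymptotic to $n_0/(1+Kn_0t)$, uniformly in the initial density $n_0$. The rate constant $K$ is given exactly by a two-particle problem and is never smaller than in the fluid at rest. The result applies to the stochastic Navier-Stokes equation with Kolmogorov forcing. For $d=2$ the density in every incompressible flow is proved to be at most $(1+o(1))\ln t/(8\pi Dt)$, and this constant is optimal. In the $(\epsilon,\Delta)$ expansion, the decay exponents and the regions of stability, known so far at two loops, are found to all orders.
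\end{abstract}

\section{Introduction}

Pair annihilation $A+A\to\varnothing$ is one of the simplest processes in which transport competes with a chemical reaction. If the reactant is perfectly mixed, its number density obeys the rate equation
\begin{equation}
\partial_tn=-\kappa n^2,\qquad n(t)=\frac{n_0}{1+\kappa n_0t}.
\label{mf}
\end{equation}
In a fluid at rest, density fluctuations reduce the rate constant above two dimensions. In two dimensions they change the decay law to $n\sim\ln t/(8\pi Dt)$, where $D$ is the diffusion coefficient \cite{Peliti,Lee}.

The effect of stirring has mostly been treated by the renormalization group (RG). Quenched solenoidal flows were considered in Ref.~\cite{Deem}, and flows generated by the stochastic Navier-Stokes equation in Ref.~\cite{HH}. Hnati\v{c}, Honkonen and Lu\v{c}ivjansk\'y \cite{HHL} carried the latter analysis to two loops in the forcing exponent $\epsilon$ and in $\Delta=(d-2)/2$. They found four stable regimes and their exponents $\alpha$ in $n\sim t^{-\alpha}$. For developed turbulence they predicted $\alpha=1$. This prediction is an extrapolation from small parameters to $\epsilon=2$, $\Delta=1/2$, and it leaves the amplitude undetermined. A two-species version has since been studied at one loop \cite{HKL}. Effective rates in dilute flows have also been obtained from a two-particle approximation \cite{KCB}.

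Rigorous decay laws are known for particles that are not stirred. Bramson and Griffeath \cite{BG} obtained them by combining the moments of the cluster size, calculated by Sawyer \cite{Sawyer}, with an a priori bound on the density. Related results are due to Arratia \cite{Arratia} and to van den Berg and Kesten \cite{BK}. Hermon, Li, Yao and Zhang \cite{HLYZ} extended the $1/t$ law to transient transitive unimodular graphs and to certain random graphs with static symmetric jump rates. A turbulent flow, however, produces rates that are random, asymmetric, time dependent and unbounded, and no mixing estimates are available for it.

The aim of this paper is to determine the kinetics in such a flow. We keep the two-step plan of Ref.~\cite{BG}, but base both steps on incompressibility. For $d\ge3$ we prove that
\begin{equation}
n(t)\sim\frac{n_0}{1+Kn_0t},\qquad K_{\rm rest}\le K<\kappa .
\label{intro}
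\end{equation}
Here $K/\kappa$ is the probability that two particles released at one point never react with each other, and $K_{\rm rest}$ is the value of $K$ without flow. For $d=2$ we prove that no flow can make the reaction asymptotically slower than it is at rest. We also extend the two-loop exponents of Ref.~\cite{HHL} to all orders, which corrects one of them.

The model is defined in Sec.~2. In Sec.~3 the series in the initial density is summed in the dilute limit. Section~4 treats the RG fixed points. It works within renormalized perturbation theory, and the proofs in the other sections do not depend on it. The long-time laws are proved in Sec.~5, with precise statements in (\ref{main}) and (\ref{two}). Section~6 contains the conclusions.

\section{Lattice model of the annihilation reaction}

We regularize the master equation of Doi \cite{Doi} on $\mathbb Z^d$, $d\ge2$. A particle jumps from $x$ to a neighboring site $y$ at the rate $c_t(x,y)$. Each pair on a common site annihilates at the rate $\kappa\in(0,\infty)$. The initial state is Poissonian with density $n_0$ and is independent of the flow.

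Given a solenoidal velocity field $\mathbf v$, let $J_t(x,y)$ be its flux from the cell $x$ into the cell $y$, and put $c=D+\max(J,0)$. Then
\begin{equation}
c_t(x,y)\ge D>0,\qquad\sum_yc_t(x,y)=\sum_yc_t(y,x).
\label{flow}
\end{equation}
The formal continuum limit is the model of Ref.~\cite{HHL}, with $\kappa=2\lambda_0D_0$.

Only the properties (\ref{flow}) will be used. They imply that a trajectory has the same weight for the forward walk and for the \emph{backward walk}, which runs into the past and jumps from $y$ to $x$ at the rate $c_t(x,y)$. By a \emph{flow} we mean any locally integrable rates satisfying (\ref{flow}) for which neither walk explodes. The propagator then obeys
\begin{equation}
\sum_yp_{s,t}(x,y)=\sum_xp_{s,t}(x,y)=1 .
\label{ds}
\end{equation}
It is shown in Appendix~A that there is a function $q\le1$, depending only on $D$ and $d$, such that for every flow
\begin{equation}
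\sum_yp_{s,s+t}(x,y)^2\le q(t),\quad\sum_xp_{s,s+t}(x,y)^2\le q(t),\quad q(t)\sim(8\pi Dt)^{-d/2}.
\label{nash}
\end{equation}
The Schwarz inequality then gives $p_{s,s+t}(x,y)\le q(t/2)$. We write $G(t)=\int_0^tq(r)\,dr$.

The symbol $\E$ denotes the average at a fixed flow, and $\langle\cdots\rangle$ the average over flows. The mean occupation number at a fixed flow is $\rho(t,x)$, and $n(t)=\langle\rho(t,x)\rangle$.

A random flow is called \emph{stationary} if its law is invariant under shifts in space and time and $\langle c\rangle<\infty$. Non-explosion is then automatic. Indeed, the kernel built from paths with finitely many jumps has row and column sums at most one. By translation invariance, the mean number of jumps in time $t$ is therefore at most $t\langle\sum_yc_0(0,y)\rangle$.

Any stationary homogeneous solution of the stochastic Navier-Stokes equation with $\langle|\mathbf v|^2+|\nabla\mathbf v|^2\rangle<\infty$ defines a stationary flow, by the trace theorem. Neither uniqueness nor smoothness of the solution is required. An example is a stationary weak solution of the type constructed in Ref.~\cite{FG}, taken in a periodic box and shifted by a uniformly distributed vector. The force may have a power-law spectrum with any $\epsilon$ and an ultraviolet cutoff.

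Let $\omega_r$ be the flow as seen from a backward walk after a time $r$. This is a standard device \cite{Kozlov}. By (\ref{ds}) and translation invariance, $\omega_r$ is a stationary Markov process. An invariant function of this process is constant along trajectories. Since every site is reached with positive probability at every $r>0$, such a function is invariant under all shifts. Hence $\omega_r$ is ergodic whenever the flow is ergodic under space-time shifts.

It is convenient to consider also the reaction $A+A\to A$. In it, \emph{clusters} of initial particles move independently, and each pair of clusters on a site merges at the rate $\kappa$. We number the particles and let each cluster follow the walk of its member with the smallest number. The infinite system is then the increasing limit of finite ones. Three standard properties will be used.

({\it a}) The restriction to a subset of the initial particles is again a coalescing system.

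({\it b}) Lowering the merger rate, or switching it off for some time, can only increase the occupation numbers. To see this, couple the jumps of the two systems. On a site where their occupation numbers agree, the smaller system loses particles at least as fast as the larger one.

({\it c}) Start with twice the density and mark each particle with probability $1/2$. The clusters with an odd number of marks form the annihilating system, and each cluster is odd with probability $1/2$ \cite{Arratia}. Thus $2\rho$ is the mean number of clusters at a site.

Let $F_{s,t}[f](x)$ be the value of $\rho(t,x)$ for a Poisson state of intensity $f(y)$ at time $s$. Take a coalescing system of constant initial intensity $2\Lambda$, and keep a particle starting at $y$ with probability $\varphi(y)$. Properties ({\it a}) and ({\it c}) give
\begin{equation}
F_{s,t}[\Lambda\varphi](x)=\frac12\,\E\sum_{C\text{ at }(t,x)}\Bigl[1-\prod_{i\in C}\bigl(1-\varphi(y_i)\bigr)\Bigr],
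\label{rep}
\end{equation}
where $y_i$ are the starting points. By (\ref{ds}), $\E\sum_C|C|=2\Lambda$.

Formula (\ref{rep}) shows that $F[f]$ increases with $f$. For $\varphi=1-e^{-f/\Lambda}$ the bracket equals $1-\exp[-\sum_if(y_i)/\Lambda]$, which is concave in $f$. As $\Lambda\to\infty$ we have $\Lambda\varphi\uparrow f$. Therefore
\begin{equation}
\E F_{s,t}[f]\le F_{s,t}[\E f]
\label{jensen}
\end{equation}
for any random intensity $f$ that is independent of the subsequent evolution at the given flow.

\section{Renormalization of the rate constant}

Let the initial intensity be a constant $a$, and put $\tau=t-s$. Expanding (\ref{rep}) by inclusion and exclusion gives
\[
F_{s,t}[a](x)=\frac12\sum_{k\ge0}(-1)^k\frac{(2a)^{k+1}}{(k+1)!}\,W_{k+1}.
\]
Here $W_{k+1}$ is the probability that $k+1$ given particles form one cluster at $(t,x)$, summed over their starting points.

A history contributing to $W_{k+1}$ carries the weights of the free trajectories, a factor $\kappa$ for each merger, and a factor $e^{-\kappa L}$ that excludes other mergers. The quantity $L$ is the time spent on a common site, summed over all pairs of coexisting clusters. After summation over the starting points, the history becomes a tree of independent backward walks with root $(t,x)$. There are $\prod_{j=2}^{k+1}\binom j2=(k+1)!\,k!/2^k$ orders of the mergers, and their times fill a simplex of volume $\tau^k/k!$. Hence $W_{k+1}=(k+1)!\,(\kappa\tau/2)^kb_k$ and
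\begin{equation}
F_{s,t}[a](x)=a\sum_{k\ge0}(-\kappa a\tau)^kb_k,\qquad b_k=\E e^{-\kappa L}\in[0,1].
\label{series}
\end{equation}
The tree in $b_k$ has $k$ branchings at independent uniform times, and each occurs on a uniformly chosen existing branch. The series converges for $\kappa a\tau<1$. By the Bonferroni inequalities, its partial sums are alternately upper and lower bounds for every $a$.

The first coefficient admits a bound that holds for every flow. Time reversal gives
\begin{equation}
\kappa\tau b_1=W_2=\sum_yR(x,y),
\label{W2}
\end{equation}
where $R(x,y)$ is the probability that backward walks from $(t,x)$ and $(t,y)$ react within the time $\tau$. Let these walks continue independently, and let a clock ring at the rate $\kappa$ while they are together. By (\ref{ds}), the mean number of rings, summed over $y$, is $\kappa\tau$. By (\ref{nash}), the mean number of rings after the first one is at most $\kappa G(\tau)$. Thus $\kappa\tau\le W_2[1+\kappa G(\tau)]$, that is,
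\begin{equation}
b_1\ge\frac1{1+\kappa G(\tau)}.
\label{b1}
\end{equation}

For the rest of this section the flow is stationary and ergodic. Let $L(m)$ be the time that two independent backward walks from the origin spend together during the time $m$. Define
\begin{equation}
S_m=\E e^{-\kappa L(m)},\qquad\sigma(m)=\langle S_m\rangle,\qquad K=\kappa\,\sigma(\infty).
\label{K}
\end{equation}
We have $\langle W_2\rangle=\kappa\int_0^\tau\sigma(m)\,dm$. By translation invariance and (\ref{W2}), $\langle W_2\rangle$ is unchanged when the flow is reversed in time. Forward walks therefore give the same $\sigma$, and $K$ has the meaning stated below (\ref{intro}). Clearly $K<\kappa$. It is shown in Appendix~B that for $d\ge3$
\begin{equation}
K\ge K_{\rm rest}=\frac\kappa{1+\kappa G_0},\qquad G_0=\frac1{4D}\int_{[-\pi,\pi]^d}\frac{d\mathbf k}{(2\pi)^d}\frac1{\sum_i(1-\cos k_i)}.
\label{Krest}
\end{equation}

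We now show in two steps that, for every $k$,
\begin{equation}
\bigl\langle|b_k-(K/\kappa)^k|\bigr\rangle\to0,\qquad\tau\to\infty.
\label{bk}
\end{equation}
Let $0=r_0<r_1<\dots<r_k<r_{k+1}=\tau$, where $r_1,\dots,r_k$ are the branching times counted from the root. Fix $m$, and let $\Omega$ be the event that all gaps $r_{i+1}-r_i$ exceed $m$. Its probability tends to one. Let $L_i$ be the time that the two daughters of the $i$th branching spend together during the following time $m$.

The first step is to replace $L$ by $\sum_iL_i$. Continue the leaves indefinitely. For a pair $\pi$ of leaves, let $L_\pi(r)$ be their time together during the time $r$ after their separation. On $\Omega$, each $L_\pi(m)$ is one of the $L_i$, and
\[
0\le L-\sum_iL_i\le\sum_\pi\,[L_\pi(\infty)-L_\pi(m)].
\]
Consequently
\begin{equation}
0\le\prod_ie^{-\kappa L_i}-e^{-\kappa L}\le\sum_\pi\Bigl[e^{-\kappa L_\pi(m)}-e^{-\kappa L_\pi(\infty)}\Bigr].
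\label{trunc}
\end{equation}
The flow seen from any branching point has the stationary law. The full average of the right-hand side is therefore $\binom{k+1}2[\sigma(m)-\sigma(\infty)]$.

The second step is to remove the factors $e^{-\kappa L_j}$ from $\E[1_\Omega\prod_ie^{-\kappa L_i}]$ in the order $j=k,\dots,1$. Suppose the factors with $i>j$ have been removed. On $\Omega$, those with $i<j$ are determined before the time $r_j$. Conditioning on the tree up to $r_j$ turns the $j$th factor into $S_m(\omega_{r_j})$. Here $\omega_r$ is the flow seen along the branch that splits at $r_j$, which is a backward walk from the root. This walk may now be continued independently of $r_j$.

Given the other branching times, $r_j$ is uniform on $(r_{j-1},r_{j+1})$, and $\Omega$ restricts it to $I=(r_{j-1}+m,r_{j+1}-m)$. The remaining factors lie in $[0,1]$. Replacing $S_m(\omega_{r_j})$ by $\sigma(m)$ thus causes an error of at most
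\[
\E\,\Bigl|\frac1{r_{j+1}-r_{j-1}}\int_I[S_m(\omega_r)-\sigma(m)]\,dr\Bigr|.
\]
Since $|I|\to\infty$ in probability, the flow average of this error vanishes by the ergodic theorem. After $k$ replacements we obtain $\sigma(m)^k$. Letting $m\to\infty$ in (\ref{trunc}) proves (\ref{bk}).

It remains to sum the series beyond its radius of convergence. Put $\Phi_\tau(\zeta)=\tau F_{-\tau,0}[\zeta/\tau](0)$. Formula (\ref{rep}) with $\Lambda=1$ reads
\[
\Phi_\tau(\zeta)=\frac\tau2\,\E\sum_C\bigl[1-(1-\zeta/\tau)^{|C|}\bigr].
\]
This function is analytic in the disk $|\zeta-\tau|<\tau$ and is bounded there by $|\zeta|$. The disks exhaust the right half-plane.

Every sequence $\tau\to\infty$ has a subsequence along which all $b_k$ converge almost surely. Along it, (\ref{series}) gives $\Phi_\tau(\zeta)/\zeta\to1/(1+K\zeta)$ uniformly on $(0,1/(2\kappa)]$. By Vitali's theorem the convergence is also uniform on compact subsets of the right half-plane. Bounded convergence then yields, for every finite $Z$,
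\begin{equation}
\Bigl\langle\sup_{0<\zeta\le Z}\bigl|(\zeta^{-1}+K)\Phi_\tau(\zeta)-1\bigr|\Bigr\rangle\to0 .
\label{dilute}
\end{equation}
Thus, at fixed $n_0t$, the only effect of all fluctuations is to replace $\kappa$ by $K$ in (\ref{mf}). This holds in every dimension $d\ge2$.

\section{IR stable fixed points and scaling regimes}

The anomalous regimes of Ref.~\cite{HHL} lie below two dimensions and are defined by the expansion in $\epsilon$ and $\Delta$. In this section we determine them to all orders of that expansion.

The correlation function of the random force has the kernel $g_{10}\nu_0^3k^{4-d-2\epsilon}+g_{20}\nu_0^3k^2$. The fields are not renormalized. The constants $Z_1,\dots,Z_4$ renormalize the viscosity, the diffusivity, the local part of the kernel and the reaction vertex. In particular, $\nu_0=\nu Z_1$ and $g_{20}\nu_0^3=g_2\nu^3\mu^{-2\Delta}Z_3$. With the corresponding anomalous dimensions $\gamma_i$ and $u=D/\nu$, one has \cite{HHL}
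\begin{equation}
\begin{aligned}
\beta_{g_1}&=g_1(-2\epsilon+3\gamma_1),&\beta_{g_2}&=g_2(2\Delta+3\gamma_1-\gamma_3),\\
\beta_u&=u(\gamma_1-\gamma_2),&\beta_\lambda&=\lambda(2\Delta+\gamma_2-\gamma_4).
\end{aligned}
\label{beta}
\end{equation}
The decay exponent is $\alpha=1+\gamma_4^*/z$, where $z=2-\gamma_1^*$. At one loop, with the geometric factor absorbed in the charges,
\[
\gamma_1=\frac{g_1+g_2}{16},\quad\gamma_2=\frac{g_1+g_2}{4u(1+u)},\quad\gamma_3=\frac{(g_1+g_2)^2}{16g_2},\quad\gamma_4=-\lambda .
\]
The stability matrix is block triangular, with blocks $(g_1,g_2)$, $u$ and $\lambda$. At the fixed points with nonzero stirring, $\gamma_2^*=\gamma_1^*$ and the eigenvalue of the $u$ block is positive.

At $g_1=0$ the fluid is in thermal equilibrium. By the fluctuation-dissipation theorem \cite{FNS}, the equal-time velocity correlation function is exactly the transverse projector multiplied by
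\[
\tfrac12g_{20}\nu_0^2=\tfrac12g_2\nu^2\mu^{-2\Delta}Z_3/Z_1 .
\]
This quantity must be finite in terms of the renormalized parameters. In minimal subtraction it follows that $Z_3=Z_1$ at $g_1=0$, so that $\beta_{g_2}=2g_2(\Delta+\gamma_1)$. The thermal fixed point therefore has $\gamma_1^*=-\Delta$ to all orders, which is the exponent $z=1+d/2$ of Ref.~\cite{FNS}. Its eigenvalue in the $g_1$ direction is exactly $-2\epsilon+3\gamma_1^*=-(2\epsilon+3\Delta)$. Its eigenvalue in the $g_2$ direction is $-2\Delta+O(\Delta^2)$.

At the kinetic fixed points $\gamma_1^*=2\epsilon/3$. On the ray $2\epsilon+3\Delta=0$ the thermal point satisfies the same equations. Their perturbative solution is unique, because the one-loop Jacobian $\partial(\gamma_1,\gamma_3)/\partial(g_1,g_2)$ does not vanish. Hence the kinetic value $g_1^*$ contains the factor $2\epsilon+3\Delta$ in every order. By (\ref{beta}), the determinant of the $(g_1,g_2)$ block is $-3g_1^*g_2^*$ times this Jacobian. It changes sign exactly on the ray, while the trace stays positive there. The factor is visible in the two-loop determinant of Ref.~\cite{AHKV}.

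Finally, $\gamma_4$ vanishes at $\lambda=0$. Indeed, in a vertex graph with only one reaction vertex, some external scalar line ends on an advection vertex. Its momentum factors out by transversality, so the graph has no superficial divergence. The eigenvalue at $\lambda^*=0$ is therefore exactly $2\Delta+\gamma_2^*=d-z$. For $d<z$ the stable point has $\lambda^*>0$ and $\gamma_4^*=d-z$, which gives $\alpha=d/z$.

Near the origin of the $(\epsilon,\Delta)$ plane the stable regimes are thus the following.

({\it i}) The Gaussian regime, $\epsilon<0$ and $\Delta>0$, with $\alpha=1$.

({\it ii}) The thermal regime, $\Delta<0$ and $2\epsilon+3\Delta<0$, with $\alpha=2d/(d+2)$.

({\it iii}) The anomalous kinetic regime, $-2\epsilon/3<\Delta<-\epsilon/3$, with $\alpha=3d/(6-2\epsilon)$.

({\it iv}) The normal kinetic regime, $\epsilon>0$ and $\Delta>-\epsilon/3$, with $\alpha=1$.

These regions have neither gaps nor overlaps, and in all of them
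\begin{equation}
\alpha=\min\{1,d/z\},\qquad z=\min\{2,\,1+d/2,\,2-2\epsilon/3\}.
\label{alpha}
\end{equation}
The exponents in ({\it i}), ({\it iii}) and ({\it iv}) agree with Ref.~\cite{HHL}. In ({\it ii}) we obtain $\alpha=1+\Delta/2-\Delta^2/4+\dots$, whereas that work reports $1+\Delta/2+\Delta^2/2$ and an overlap of ({\it ii}) with ({\it iii}). The two-loop functions printed there give $\gamma_3-\gamma_1=g_2^2/256$ at $g_1=0$, which the identity $Z_3=Z_1$ excludes.

\section{Long-time asymptotics of the number density}

We return to the lattice model. The limit (\ref{dilute}) does not cover $t\to\infty$ at fixed $n_0$. To reach that limit we compare the state at a late time with a Poisson state of low density.

\subsection{Comparison with a Poisson state}

In this subsection the flow is arbitrary and fixed. It suffices to consider finite coalescing systems, since the bounds pass to increasing limits.

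Let $\eta_r(y)$ be the number of clusters at $(r,y)$, and put $N(r)=\sum_y\E\eta_r(y)\,p_{r,t}(y,x)$. Only mergers change $N$. By (\ref{ds}) and Jensen's inequality,
\[
N'=-\frac\kappa2\sum_y\E\bigl[\eta_r(y)(\eta_r(y)-1)\bigr]p_{r,t}(y,x)\le-\frac\kappa2(N^2-N).
\]
Hence $\sup_x\rho(t,x)$ does not increase with $t$, and $2\rho(1,x)\le(1-e^{-\kappa/2})^{-1}$ for every $n_0$.

Suppose now that $\rho(t_0,y)\le a$ for all $y$. Let $t_1=t_0+s$, $t_2=t_1+\tau$ and $0<\kappa'\le\kappa$. By property ({\it b}), we obtain an upper bound if we switch the reaction off during $[t_0,t_1]$ and use the rate $\kappa'$ afterwards. Condition on the positions $x_i$ of the clusters at time $t_0$. At time $t_1$ they are independent, with laws $p_{t_0,t_1}(x_i,\cdot)$. Following Lindeberg's method, we replace them one at a time by a Poisson number, of mean one, of independent particles with the same law.

Let $H(l)$ be the mean number of clusters at $(t_2,x)$ when the $i$th particle is replaced by $l$ such particles. By property ({\it a}), $H(l)-H(0)$ is the mean number of clusters at $(t_2,x)$ made of new particles only. A given new particle belongs to such a cluster with probability $H(1)-H(0)$. Since $j-\binom j2\le1$ for a cluster of size $j$,
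\[
H(l)\ge H(0)+l\,[H(1)-H(0)]-\binom l2e_i .
\]
Here $e_i$ is the probability that two given new particles lie in one cluster at $(t_2,x)$. Averaging over $l$ shows that the replacement lowers the mean by at most $e_i/2$. Moreover,
\[
e_i\le\kappa'\int_{t_1}^{t_2}dr\sum_yp_{t_0,r}(x_i,y)^2p_{r,t_2}(y,x)\le\kappa'p_{t_0,t_2}(x_i,x)\int_s^{s+\tau}q(r/2)\,dr .
\]

After all replacements the state at $t_1$ is Poissonian, with the random intensity $\sum_ip_{t_0,t_1}(x_i,\cdot)$. By (\ref{ds}), the mean of this intensity is at most $2a$, and so is the mean of $\sum_ip_{t_0,t_2}(x_i,x)$. Using (\ref{jensen}) and dividing by two, we obtain
\begin{equation}
\rho(t_2,x)\le F^{\kappa'}_{t_1,t_2}[a](x)+\frac{a\kappa'}2\int_s^{s+\tau}q(r/2)\,dr ,
\label{restart}
\end{equation}
where the superscript indicates the reaction rate.

Put $\delta=\kappa'a\tau$. Keeping three terms of (\ref{series}) and using (\ref{b1}) gives
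\begin{equation}
\sup_x\rho(t_2,x)\le a\Bigl[1-\frac\delta{1+\kappa'G(\tau)}+\delta^2+\frac{\kappa'}2\int_s^{s+\tau}q(r/2)\,dr\Bigr].
\label{step}
\end{equation}
Take first $\delta=1/2$ and $s=\tau$, and let $\kappa'\to0$ at fixed $a$. Since $G(\tau)=O(\ln\tau)$, the bracket tends to $3/4$. Any bound $a$ is thus improved to $4a/5$ after a time that depends only on $a$, $\kappa$, $D$ and $d$. It follows that $\rho\to0$ uniformly in $x$, in $n_0$ and in the flow. Below we may therefore assume that $a$ is as small as we wish.

\subsection{Asymptotic behavior in three and more dimensions}

For $d\ge3$ the integral $G(\infty)$ is finite. In (\ref{step}) take
\[
\kappa'=\kappa,\qquad\delta=\frac1{4[1+\kappa G(\infty)]},\qquad s=a^{-1/2}.
\]
The last term in the bracket vanishes as $a\to0$. For small $a$, the bound is therefore multiplied by at most $1-2\delta^2$ in a time $s+\tau\le2\delta/(\kappa a)$. Under iteration these times are dominated by a geometric series, whose sum is comparable to its last term. Hence
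\begin{equation}
\rho(t,x)\le C/t,\qquad t\ge1,
\label{apriori}
\end{equation}
with a constant $C$ that depends only on $\kappa$, $D$ and $d$.

Let the flow now be stationary and ergodic, and fix $\chi\in(0,1/2)$. Apply (\ref{restart}) with $\kappa'=\kappa$, $t_0=s=\chi t$ and $a=C/(\chi t)$, so that $\tau=(1-2\chi)t$. After multiplication by $t$, the last term is $O(t^{1-d/2})$. In the first term $a\tau$ is constant, so (\ref{dilute}) applies. Since $K>0$ by (\ref{Krest}),
\begin{equation}
\sup_{n_0}t\rho(t,x)\le\frac1{(1-2\chi)K}+o(1),
\label{upper}
\end{equation}
where $o(1)$ vanishes in the mean over flows.

For $n_0t\ge Z$, monotonicity of $F$ and (\ref{dilute}) give
\begin{equation}
t\rho(t,x)\ge tF_{0,t}[Z/t](x)=\frac Z{1+KZ}+o(1).
\label{lower}
\end{equation}
In the same range, $(n_0^{-1}+Kt)/t$ lies between $K$ and $K+1/Z$. The range $n_0t\le Z$ is covered by (\ref{dilute}) itself. Letting $t\to\infty$, and then $\chi\to0$ and $Z\to\infty$, we arrive at the main result.

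\emph{For $d\ge3$ and every stationary ergodic flow,}
\begin{equation}
\lim_{t\to\infty}\Bigl\langle\sup_{n_0>0}\Bigl|\frac{1+Kn_0t}{n_0}\,\rho(t,x)-1\Bigr|\Bigr\rangle=0,
\label{main}
\end{equation}
\emph{where $K$ is given by (\ref{K}) and satisfies $K_{\rm rest}\le K<\kappa$.}

In particular, $tn(t)\to1/K$. The local density is self-averaging, because (\ref{main}) controls $\rho$ before the average over flows is taken. In three dimensions $G_0\approx0.1264/D$. The amplitude of the $1/t$ law thus lies between $1/\kappa$ and $1/\kappa+G_0$ at any Reynolds number.

Ergodicity, which is hard to verify for the Navier-Stokes equation, is not essential. Without it, (\ref{main}) holds in each ergodic component with its own value of $K$. The bound (\ref{apriori}) and dominated convergence then give $tn(t)\to\langle1/K\rangle$, which lies between the same limits.

\subsection{Asymptotic behavior in two dimensions}

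For $d=2$ we have $G(\tau)\sim\ln\tau/(8\pi D)$. Fix a large $M$ and a small $\delta$, and take in (\ref{step})
\[
\kappa'=\frac M{\ln(1/a)},\qquad s=\frac1a,\qquad\tau=\frac{\delta\ln(1/a)}{Ma}.
\]
As $a\to0$ we have $\kappa'\le\kappa$, $s=o(\tau)$ and $\kappa'G(\tau)\to M/(8\pi D)$. The last term in the bracket is $O(\kappa'\ln(1+\tau/s))$ and tends to zero. For small $a$, each step therefore multiplies the bound by at most $1-\theta$, where
\[
\theta=\frac\delta{1+M/(8\pi D)}-2\delta^2 .
\]
This number is positive when $\delta$ is small enough.

Let $T_j$ be the time at which the iteration reaches the bound $a_j=a_0(1-\theta)^j$. Summing the durations of the steps gives
\[
T_{j+1}\sim\frac\delta{M\theta}\,\frac{\ln(1/a_j)}{a_j},\qquad\ln T_j\sim\ln(1/a_j).
\]
For $T_j\le t\le T_{j+1}$ we have $t\rho\le T_{j+1}a_j$. The upper limit of $t\rho/\ln t$ is thus at most $\delta/(M\theta)$. As $\delta\to0$ this ratio tends to $1/M+1/(8\pi D)$, and $M$ is arbitrary.

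A lower bound follows from the Schwarz inequality for the clusters at $(t,x)$. We have $\E\sum_C|C|=2n_0$ and $\E\sum_C|C|^2=2n_0+4n_0^2W_2$, with $W_2\le\kappa t$. Hence $2\rho\ge2n_0/(1+2\kappa n_0t)$. We obtain the following result.

\emph{For $d=2$ and every flow, random or not,}
\begin{equation}
\frac{n_0}{1+2\kappa n_0t}\le\rho(t,x)\le(1+o(1))\,\frac{\ln t}{8\pi Dt},
\label{two}
\end{equation}
\emph{where $o(1)$ is uniform in $x$, in $n_0$ and in the flow.}

The constant cannot be improved, because it is the amplitude for the fluid at rest \cite{Lee,BG}. Thus $\alpha=1$ for every planar flow, and any correction of the form $\ln^bt$ has $0\le b\le1$. The values $b=1/2$ and $b=0$ predicted in Ref.~\cite{HHL} for thermal and turbulent stirring lie in this range.

For stationary ergodic flows, (\ref{lower}) also gives $\liminf tn(t)\ge1/K$. A pure $1/t$ law is therefore possible only if $K>0$. We have not proved the converse in two dimensions.

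\section{Conclusion}

In three and more dimensions, the long-time kinetics of $A+A\to\varnothing$ in a stationary incompressible flow has been reduced exactly to a two-particle problem. For the lattice model this proves the normal decay law that the two-loop RG predicts by extrapolation. It also fixes the amplitude and the whole dependence on the initial density. In two dimensions we have obtained the optimal upper bound on the density over all incompressible flows. In both cases the fluid at rest is asymptotically the slowest.

Within the $(\epsilon,\Delta)$ expansion, the four regimes are described to all orders by the single formula (\ref{alpha}). The thermal exponent is $2d/(d+2)$, and the regions of stability do not overlap.

The proofs use the fact that particles react on a common site, and they do not directly cover a finite reaction radius in the continuum. They give no rate of convergence in (\ref{main}). Estimating this rate, and calculating $K$ for a given turbulent spectrum, requires further information on the relative motion of two particles.

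\appendix
\section{Bound on the propagator}

We adapt to the lattice the method used by Carlen and Loss \cite{CL} in the continuum. Let $\mathcal D(\phi)$ be the sum of the squared differences of $\phi$ over the lattice bonds. Let $\psi(B)$ be the largest number such that
\begin{equation}
\sum\phi^2\ln\phi^2\le B\,\mathcal D(\phi)-\psi(B)
\label{lsi}
\end{equation}
for all finitely supported $\phi\ge0$ with $\sum\phi^2=1$. The function $\psi$ is nonnegative and nondecreasing.

Let $U$ be the multilinear interpolation of $\phi$, and put $m=\int U^2$. At each point, $U$ is the mean of $\phi$ over the corners of a cell with product weights. Convexity gives $\int|\nabla U|^2\le\mathcal D(\phi)$. The difference $1-m$ is the integral of the variance of $\phi$ with these weights, so $0\le1-m\le\mathcal D(\phi)$. Since $x^2\ln x^2-3x^2$ is concave on $[0,1]$,
\[
\sum\phi^2\ln\phi^2\le\int U^2\ln U^2+3(1-m).
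\]
The sharp logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} states that
\[
\int U^2\ln U^2\le m\ln m+B\int|\nabla U|^2-m\ell_B,\qquad\ell_B=\frac d2\ln(e^2\pi B).
\]
For $B\ge1$ these inequalities give $\psi(B+3+\ell_B)\ge\ell_B$. Hence $\psi(B)-\ell_B$ is bounded below for $B>0$, and its lower limit as $B\to\infty$ is nonnegative.

Let $f_r$ be the law at time $s+r$ of the walk started at $(s,x)$ and killed outside a finite box. For an exponent $\gamma>1$,
\[
\sum f^{\gamma-1}\partial_rf=\sum_{y,y'}c(y,y')f(y)\bigl[f(y')^{\gamma-1}-f(y)^{\gamma-1}\bigr].
\]
Split $c=D+(c-D)$. By Young's inequality, the second part contributes at most
\[
\frac{\gamma-1}\gamma\sum_{y,y'}[c(y,y')-D]\bigl[f(y')^\gamma-f(y)^\gamma\bigr],
\]
which is zero by (\ref{flow}). The first part contributes at most $-4D(\gamma-1)\gamma^{-2}\mathcal D(f^{\gamma/2})$, by the elementary inequality
\[
(a-b)(a^{\gamma-1}-b^{\gamma-1})\ge4(\gamma-1)\gamma^{-2}(a^{\gamma/2}-b^{\gamma/2})^2 .
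\]

Choose $1/\gamma=1-w$ with $w=r/(2t)$, and put $\phi=f^{\gamma/2}/\|f^{\gamma/2}\|_2$. Differentiation and (\ref{lsi}) yield
\[
\frac d{dw}\ln\|f\|_\gamma\le\sum\phi^2\ln\phi^2-8Dt\,w(1-w)\,\mathcal D(\phi)\le-\psi\bigl(8Dt\,w(1-w)\bigr).
\]
Integrate over $0<w<1/2$ and remove the box by monotone convergence. Since $\int_0^{1/2}\ln[w(1-w)]\,dw=-1$, Fatou's lemma gives
\[
\sum_yp_{s,s+t}(x,y)^2\le\exp\Bigl[-2\int_0^{1/2}\psi\bigl(8Dt\,w(1-w)\bigr)\,dw\Bigr]\le\frac{1+o(1)}{(8\pi Dt)^{d/2}}.
\]
The backward walk also satisfies (\ref{flow}), so the same bound holds for it. This proves (\ref{nash}).

\section{Lower bound on the rate constant}

Let $R_t(x,y)$ be the probability in (\ref{W2}) for the time interval $[0,t]$. It satisfies $R_0=0$ and
\begin{align*}
\partial_tR(x,y)={}&\sum_{x'}c_t(x',x)[R(x',y)-R(x,y)]\\
&+\sum_{y'}c_t(y',y)[R(x,y')-R(x,y)]+\kappa\delta_{xy}[1-R(x,x)].
\end{align*}
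Multiply by $R(x,y)$, set $x=0$, sum over $y$ and average over flows. All sums converge absolutely, because $0\le R\le1$, $\sum_yR\le\kappa t$ and $\langle c\rangle<\infty$.

In the jump terms use the identity $2A(A'-A)=A'^2-A^2-(A'-A)^2$. The differences of squares cancel by (\ref{flow}) and translation invariance. In the remaining terms use $c\ge D$ and Jensen's inequality. With $\bar R(y)=\langle R(0,y)\rangle$ this gives
\[
\frac12\frac d{dt}\sum_y\langle R(0,y)^2\rangle+2D\,\mathcal D(\bar R)\le\kappa\bigl\langle R(0,0)[1-R(0,0)]\bigr\rangle .
\]
Add $\kappa\langle[1-R(0,0)]^2\rangle$ to both sides. The right-hand side becomes $\kappa\sigma(t)$.

The Schwarz inequality in Fourier space gives $2D\,\mathcal D(\bar R)\ge\bar R(0)^2/G_0$. The minimum of $\kappa(1-A)^2+A^2/G_0$ over $A$ is $\kappa/(1+\kappa G_0)$. Integration over time therefore yields
\[
\frac\kappa t\int_0^t\sigma(r)\,dr\ge\frac\kappa{1+\kappa G_0},
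\]
and the limit $t\to\infty$ proves (\ref{Krest}). At rest, $L(\infty)$ is exponentially distributed with mean $G_0$, so equality holds.

\begin{thebibliography}{99}
\bibitem{Peliti} L. Peliti, J. Phys. A \textbf{19}, L365 (1986).
\bibitem{Lee} B.P. Lee, J. Phys. A \textbf{27}, 2633 (1994).
\bibitem{Deem} M.W. Deem, J.-M. Park, Phys. Rev. E \textbf{58}, 3223 (1998).
\bibitem{HH} M. Hnatich, J. Honkonen, Phys. Rev. E \textbf{61}, 3904 (2000).
\bibitem{HHL} M. Hnati\v{c}, J. Honkonen, T. Lu\v{c}ivjansk\'y, \emph{Two-loop calculation of anomalous kinetics of the reaction $A+A\to\varnothing$ in randomly stirred fluid}, arXiv:1512.05935.
\bibitem{HKL} M. Hnati\v{c}, M. Kecer, T. Lu\v{c}ivjansk\'y, arXiv:2305.09350.
\bibitem{KCB} G. Krstulovic, M. Cencini, J. Bec, J. Stat. Phys. \textbf{153}, 530 (2013), arXiv:1211.7233.
\bibitem{BG} M. Bramson, D. Griffeath, Z. Wahrsch. verw. Gebiete \textbf{53}, 183 (1980).
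\bibitem{Sawyer} S. Sawyer, J. Appl. Probab. \textbf{16}, 482 (1979).
\bibitem{Arratia} R. Arratia, Ann. Probab. \textbf{9}, 909 (1981).
\bibitem{BK} J. van den Berg, H. Kesten, Ann. Probab. \textbf{28}, 303 (2000).
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao, L. Zhang, Ann. Probab. \textbf{50} (2022), arXiv:2105.11585.
\bibitem{Doi} M. Doi, J. Phys. A \textbf{9}, 1465 (1976).
\bibitem{FG} F. Flandoli, D. Gatarek, Probab. Theory Relat. Fields \textbf{102}, 367 (1995).
\bibitem{Kozlov} S.M. Kozlov, Russian Math. Surveys \textbf{40}(2), 73 (1985).
\bibitem{FNS} D. Forster, D.R. Nelson, M.J. Stephen, Phys. Rev. A \textbf{16}, 732 (1977).
\bibitem{AHKV} L.Ts. Adzhemyan, J. Honkonen, M.V. Kompaniets, A.N. Vasil'ev, Phys. Rev. E \textbf{71}, 036305 (2005), arXiv:nlin/0407067.
\bibitem{CL} E.A. Carlen, M. Loss, Duke Math. J. \textbf{81}, 135 (1995).
\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd edn. (AMS, Providence, 2001).
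\end{thebibliography}

\end{document}
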